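\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\tube}{\mathbb T^*}

\title{Entanglement statistics in the $2\times1$ lattice tube via renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Knot Entropy Conjecture predicts that each prime factor of a knot multiplies the number of its $n$-edge lattice embeddings by a factor of order $n$. Beaton, Ishihara, Atapour, Eng, Vazquez, Shimokawa and Soteros proved this for knots and non-split links in the $\infty\times2\times1$ tube, using an unknotting theorem for 4-plats and a computer-assisted pattern theorem. We give a short proof that needs neither. An embedding is cut wherever it has only two strands. Two estimates, both done by hand, show that the resulting pieces are exponentially rarer than unknots, and the renewal theorem then gives both bounds. The argument also shows that a non-split link $L$ with $f_L$ prime factors, if it fits in the tube, has asymptotically $A_Ln^{f_L}\mu^n$ embeddings of even size $n$. Thus the conjecture holds in this tube in its exact form.
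\end{abstract}

\section{Introduction}

Self-avoiding polygons in the simple cubic lattice are a standard model for the entanglement of ring polymers. Frisch and Wasserman~\cite{FW} and Delbr\"uck~\cite{Del} predicted that a long ring polymer is very likely to be knotted. For lattice polygons this was confirmed by Sumners and Whittington~\cite{SW} and by Pippenger~\cite{Pip}.

A finer question is how the count depends on the knot type. Write $0_1$ for the unknot and $f_K$ for the number of prime factors of $K$, so that $f_{0_1}=0$. Orlandini, Tesi, Janse van Rensburg and Whittington proposed the following answer.

\begin{conj}[Knot Entropy Conjecture \cite{OTJW}]\label{conj}
There are constants $\mu$ and $\alpha$, and a constant $A_K>0$ for each knot type $K$, such that the number of $n$-edge polygons of type $K$, up to translation, is $A_Kn^{\alpha+f_K}\mu^n(1+o(1))$ as $n\to\infty$ through even values.
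\end{conj}

In $\mathbb Z^3$ the support for this conjecture is numerical; see~\cite{CDSSU} for recent off-lattice evidence. More can be proved in lattice tubes, which model polymers such as DNA in nanochannels~\cite{Sot,BEISS,BES}. The narrowest tube containing a non-trivial knot is the $2\times1$ tube $\tube$~\cite{Ish}. Let $p_n(L)$ count the $n$-edge embeddings of a non-split link $L$ in $\tube$, up to translation along the tube. Knots are included among the non-split links. The following theorem was announced in~\cite{Letter} and is the main result of~\cite{Main}.

\begin{thm}[Beaton et al.\ {\cite[Theorem 1]{Main}}]\label{thm:bounds}
Suppose that $L$ is a non-trivial non-split link which embeds in $\tube$ and has $f_L$ prime factors. One can choose $\epsilon\in(0,1)$, positive reals $b_L,C_1,C_2$ and positive integers $d_L,e_L$ so that every sufficiently large $n$ satisfies
\begin{equation}\label{eq:binom}
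\frac12\binom{\lfloor\epsilon(n-e_L)\rfloor}{f_L}p_{n-e_L}(0_1)\le p_n(L)\le b_L\binom{n}{f_L}p_{n+d_L}(0_1)
\end{equation}
and
\begin{equation}\label{eq:power}
C_1n^{f_L}p_n(0_1)\le p_n(L)\le C_2n^{f_L}p_n(0_1).
\end{equation}
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:bounds}. The simplest route we have found passes through a stronger statement.

\begin{thm}\label{thm:main}
There is a constant $\mu>11/6$ with the following property. For every non-split link $L$ which embeds in $\tube$, including the unknot, there is $A_L\in(0,\infty)$ such that
\[
p_n(L)=A_Ln^{f_L}\mu^n(1+o(1))\qquad\text{as $n\to\infty$ through even values.}
\]
\end{thm}

This is Conjecture~\ref{conj} for $\tube$, with $\alpha=0$. It was conjectured in~\cite{BES} and in \cite[Conjecture~2]{Main}, and the latter paper lists the existence of $\alpha$ in $\tube$ as an open problem.

The proof in~\cite{Main} has two separate halves. Its upper bound rests on a theorem that every diagram of a given 4-plat can be unknotted by inserting a braid of bounded length, and on lattice constructions that carry out the insertion. Its lower bound rests on a pattern theorem for unknots. That theorem uses a norm estimate for a $553\times553$ transfer matrix, a count of $119{,}796{,}593$ polygons, and a surgery that removes \emph{2-sections}, the places where a polygon has only two strands. A ratio limit theorem is then needed to reach~\eqref{eq:power}.

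We replace these steps by two inequalities, both valid at $r=6/11$:
\begin{equation}\label{eq:two}
r^4(1+7r+21r^2)=\frac{1735344}{1771561}<1,
\qquad
r+r^2+r^3=\frac{1338}{1331}>1.
\end{equation}
The first shows that configurations without 2-sections have growth constant at most $1/r$, \emph{whatever their link type}. The second shows that unknots have growth constant greater than $1/r$. Consequently a long embedding of $L$ typically consists of $f_L$ short linked pieces and two short ends, joined by long unknotted stretches (Figure~\ref{fig}). The renewal theorem counts the stretches, and the choice of their lengths produces the factor $n^{f_L}$. No link ever has to be untied.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick]
\draw (0.5,0.25)--(11,0.25) (0.5,0.75)--(11,0.75);
\draw[fill=gray!25] (0,0) rectangle node {$\beta_0$} (1,1);
\draw[fill=white] (1.5,0) rectangle node {$\omega_0$} (5.5,1);
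\draw[fill=gray!25] (6,0) rectangle node {$\beta_1$} (7.2,1);
\draw[fill=white] (7.7,0) rectangle node {$\omega_1$} (10.2,1);
\draw[fill=gray!25] (10.7,0) rectangle node {$\beta_2$} (11.7,1);
\end{tikzpicture}
\caption{A typical long embedding of a prime link. The piece $\beta_1$ carries the link, and $\omega_0,\omega_1$ are unknotted. There are of order $n$ ways to divide the length between $\omega_0$ and $\omega_1$.}
\label{fig}
\end{figure}

Several ideas are taken from earlier work. The decomposition at 2-sections appears in~\cite{BEISS}. The idea of comparing polygons without 2-sections to unknots is due to~\cite{Main}, where the comparison is made by computer and used for the lower bound. Renewal arguments with irreducible pieces go back to Kesten~\cite{Kes}, and their use together with an exponential gap is familiar from the Ornstein--Zernike theory of self-avoiding walks~\cite{CC}. What we add is a proof of the gap by hand, for any number of components, and the observation that the gap controls both bounds.

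Section~\ref{sec:background} gives definitions and the classical knot theory that we quote. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower estimates, and Section~\ref{sec:proof} combines them. Section~\ref{sec:size} draws a consequence for localization, and Section~\ref{sec:discussion} comments on wider tubes.

\section{Background and definitions}\label{sec:background}

\subsection{Knots and links in the lattice tube}

The tube $\tube$ is the subgraph of $\mathbb Z^3$ induced by the points with $x\ge0$, $0\le y\le2$ and $0\le z\le1$. Its cross-section $\Gamma$ is a grid with six vertices and seven edges. An \emph{embedding} is a finite subgraph of $\tube$ in which every vertex has degree two, translated so that it meets the plane $x=0$. Its number of edges is even and equals its number of vertices.

The part of an embedding in a plane $x=k$, with $k$ an integer, is a \emph{hinge}. The edges joining two consecutive such planes form a \emph{section}, which we identify with a set of vertices of $\Gamma$. Every section has an even number of edges, and a \emph{2-section} has exactly two. A \emph{block} is the part of an embedding between two half-integer planes, up to translation. Its \emph{ends} are the two sections cut by these planes. Its \emph{length} $|\beta|$ is its number of vertices, or equivalently the total length of its edges and half-edges. Blocks with matching ends can be concatenated, and their lengths add.

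A \emph{piece} is a non-empty block whose ends have zero or two edges each, and whose other sections have at least four edges each. It is \emph{proper} if both ends are 2-sections. An embedding of a non-split link has no empty section between its first and last hinges. Cutting it at all of its 2-sections therefore expresses it uniquely as a concatenation of pieces.

\subsection{Connected sums and 4-plats}

For a block whose ends have zero or two edges, the \emph{closure} is the link obtained by joining the two loose points at each non-empty end by a straight segment. The plane through the middle of a 2-section meets the embedding in just two points. Hence an embedding of a non-split link is an iterated connected sum of the closures of its pieces. We use three classical facts.

\begin{itemize}
\item[(F1)] A connected sum of two links is determined by the summands, the components along which they are joined, and the orientations chosen on those components. Summing with the unknot changes nothing~\cite{Has}.
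\item[(F2)] If a non-split link $L$ is a connected sum of $L_1$ and $L_2$, then $L_1$ and $L_2$ are non-split and $f_L=f_{L_1}+f_{L_2}$. Moreover $f_L=0$ only for the unknot. This is unique prime factorization~\cite{Has}.
\item[(F3)] A non-split link that can be positioned with at most two local maxima of $x$, that is, a non-split 4-plat, is prime or is the unknot~\cite{Sch}; see also~\cite{Men}.
\end{itemize}

Throughout, $r=6/11$.

\section{Upper bound: Counting blocks without 2-sections}\label{sec:upper}

The following estimate takes no account of topology.

\begin{thm}\label{thm:pieces}
The sum $W=\sum_\beta r^{|\beta|}$, taken over all pieces $\beta$, is finite.
\end{thm}

\begin{proof}
Consider a piece with $m$ hinges. Let $F_1,\dots,F_m$ be their edge sets, and let $S_0,\dots,S_m$ be the sections, including the two ends. For every vertex $v$ of $\Gamma$,
\[
\deg_{F_i}(v)+\mathbf 1[v\in S_{i-1}]+\mathbf 1[v\in S_i]\in\{0,2\}.
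\]
Thus $S_{i-1}$ and $F_i$ determine $S_i$, and the piece is determined by $S_0,F_1,\dots,F_m$. Summing over the six vertices gives $2|F_i|+|S_{i-1}|+|S_i|\le12$.

For $1<i<m$ both sections have at least four edges, so $|F_i|\le2$. There are $1$, $7$ and $21$ edge sets of sizes $0$, $1$ and $2$. The length of the piece is at least $\sum_{1<i<m}(4+|F_i|)$. There are $16$ choices for $S_0$, and at most $2^7$ for each of $F_1$ and $F_m$. Therefore
\[
W\le16\cdot2^7+16\cdot2^{14}\sum_{m\ge2}\bigl(r^4(1+7r+21r^2)\bigr)^{m-2},
\]
which is finite by~\eqref{eq:two}.
\end{proof}

\section{Lower bound: A renewal theorem for unknots in $\tube$}\label{sec:lower}

An \emph{unknot piece} is a proper piece whose closure is the unknot. Since that closure is connected, the piece consists of two strands, each running from the left end to the right end. An \emph{unknot block} is a concatenation of zero or more unknot pieces.

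A \emph{state} is an ordered pair of distinct vertices of $\Gamma$. For states $s=(v_1,v_2)$ and $t=(v_1',v_2')$, an unknot block has \emph{type} $(s,t)$ if its strands run from $v_1$ to $v_1'$ and from $v_2$ to $v_2'$. The empty block has type $(s,s)$ for every $s$. Let $u_{st}(n)$ be the number of unknot blocks of type $(s,t)$ and length $n$.

Let $\delta_{st}$ be the sum of the $y$- and $z$-coordinates of $v_1,v_2,v_1',v_2'$. The two strands have the same net displacement in $x$, so $u_{st}(n)=0$ unless $n\equiv\delta_{st}\pmod2$.

\begin{thm}\label{thm:renewal}
There are $\rho\in(0,r)$ and constants $c_{st}>0$ such that, for all states $s$ and $t$, we have $\rho^nu_{st}(n)\to c_{st}$ as $n\to\infty$ with $n\equiv\delta_{st}\pmod2$.
\end{thm}

We prove this in Section~\ref{ssec:renewal}. Section~\ref{ssec:separate} then shows that unknot blocks can be placed between all the prime factors of a link.

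\subsection{The transfer matrix for unknot pieces}\label{ssec:renewal}

Index a matrix $M(w)$ by the states, and put $M(w)_{st}=\sum_\beta w^{|\beta|}$, where $\beta$ runs over the unknot pieces of type $(s,t)$. By Theorem~\ref{thm:pieces} the entries are finite and continuous for $0\le w\le r$.

\begin{lem}\label{lem:matrix}
For some $\rho\in(0,r)$, the matrix $M(\rho)$ is irreducible and has spectral radius $1$.
\end{lem}

\begin{proof}
Any two disjoint directed paths in $\Gamma$, possibly single vertices, define a piece with one hinge: each strand enters, follows its path, and leaves. The closure has only one local maximum, so this is an unknot piece.

In particular, either strand can step to a free neighbouring vertex while the other goes straight. Such steps along the boundary hexagon of $\Gamma$ connect any two states. Hence $M(w)$ is irreducible for $0<w\le r$.

Now take the nine states whose first vertex has $z=0$ and whose second has $z=1$. Use only the one-hinge pieces in which each strand keeps its $z$-coordinate. A strand entering at $y=0$ or $y=2$ has three options, of total weight $r+r^2+r^3$. A strand entering at $y=1$ has three options, of larger total weight $r+2r^2$. So this $9\times9$ principal submatrix of $M(r)$ has all row sums at least $(r+r^2+r^3)^2$, which exceeds $1$ by~\eqref{eq:two}. The spectral radius of $M(r)$ is therefore greater than $1$. Since $M(0)=0$, continuity gives $\rho$.
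\end{proof}

We use the renewal theorem in the following form~\cite[Chapter XIII]{Fel}. Let $X_0,X_1,\dots$ be independent random non-negative integers. Suppose that $X_1,X_2,\dots$ are positive and identically distributed, with finite mean, and that $\Pr(X_1=1)>0$. Then the probability that $N$ occurs among the sums $X_0+\dots+X_k$ tends to $1/\mathbb EX_1$ as $N\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:renewal}]
By the Perron--Frobenius theorem there is a positive vector $h$ with $M(\rho)h=h$. Start in state $s$ and grow a random unknot block as follows. In state $s'$, append an unknot piece $\beta$ of type $(s',t')$ with probability $\rho^{|\beta|}h_{t'}/h_{s'}$, and move to state $t'$. These probabilities sum to $1$. They also telescope, so a given block of type $(s,t)$ and length $n$ is reached with probability $\rho^nh_t/h_s$. Hence
\begin{equation}\label{eq:prob}
\rho^nu_{st}(n)\,h_t/h_s=\Pr(\text{at some step the state is $t$ and the length is $n$}).
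\end{equation}

The states form a finite irreducible Markov chain. Thus $t$ is reached almost surely, and a return to $t$ takes finitely many steps on average. The mean length added in a step is bounded, because $\rho<r$ and Theorem~\ref{thm:pieces} give $\sum_\beta|\beta|\rho^{|\beta|}<\infty$. The lengths added between successive visits to $t$ are therefore independent and identically distributed, with a finite mean $m_t$.

These lengths are even. They equal $2$ with positive probability, since both strands may go straight through one hinge. The length at the first visit to $t$ is independent of them and has the parity of $\delta_{st}$. Applying the renewal theorem to the halved lengths, rounded down, shows that~\eqref{eq:prob} tends to $2/m_t$ along $n\equiv\delta_{st}\pmod2$. Take $c_{st}=2h_s/(h_tm_t)$.
\end{proof}

\subsection{Separating the prime factors}\label{ssec:separate}

A version of the next lemma is quoted in~\cite[Proposition~3]{Main} from~\cite{Ish}. We give a direct proof. The shortening move in it is the one used to treat hidden 2-sections in~\cite{Main}.

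\begin{lem}\label{lem:separate}
If a non-split link $L$ embeds in $\tube$, then it has an embedding with at least one 2-section in which exactly $f_L$ of the proper pieces are not unknot pieces.
\end{lem}

\begin{proof}
For the unknot, take a unit square with two edges in the $x$-direction. Otherwise let $\pi$ be an embedding of $L$ with the fewest edges.

No unit square has three or more sides in $\pi$. With exactly three, sliding them onto the fourth side would shorten $\pi$. With four, the square would be a component bounding a disc disjoint from the rest, so $L$ would be trivial or split.

Every cycle in $\Gamma$ contains three sides of a square, so each hinge of $\pi$ is a disjoint union of paths. Call such a path a \emph{cap} if $\pi$ continues to the left at both of its ends, a \emph{cup} if it continues to the right at both, and a \emph{through path} otherwise. A cap or cup with only one edge would give three sides of a square, so each has at least three vertices. A hinge with $a$ caps, $b$ cups and $c$ through paths thus satisfies
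\[
3a+3b+c\le6,
\]
and the section on its right has $2b+c$ edges. If $a=1$, this even number is at most $3$, so it is $0$ or $2$. If $a=2$, it is $0$.

It follows that caps occur only in the last hinge of a piece, and that a piece with two caps has an empty right end. Tilt the through paths slightly to make them monotone in $x$. The local maxima of the closure of a piece then come from its caps and from its right closing segment, if it has one. There are at most two. By (F2) and (F3), each closure is prime or trivial, and exactly $f_L$ of them are prime.

Finally, pull one cap of the last hinge of $\pi$ one unit to the right, and one cup of the first hinge one unit to the left. This isotopy creates a new piece at each end. All the old pieces become proper, and their closures keep their link types.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
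Put $\mu=1/\rho$ and $f=f_L$. An embedding of $L$ with at least one 2-section can be written uniquely as
\[
\beta_0\,\omega_0\,\beta_1\,\omega_1\cdots\beta_j\,\omega_j\,\beta_{j+1}.
\]
Here $\beta_0$ and $\beta_{j+1}$ are its first and last pieces, $\beta_1,\dots,\beta_j$ are its proper pieces other than unknot pieces, and the $\omega_i$ are unknot blocks, possibly empty. By (F2), $j\le f$.

Let $s_i$ be the right end of $\beta_i$, listed in lexicographic order. Let $t_i$ be the ordering of the left end of $\beta_{i+1}$ for which $\omega_i$ has type $(s_i,t_i)$. We call $\sigma=(\beta_0,\dots,\beta_{j+1};t_0,\dots,t_j)$ the \emph{skeleton} of the embedding, and write $|\sigma|=\sum_i|\beta_i|$ and $j(\sigma)=j$. Let $\Sigma$ be the set of skeletons of embeddings of $L$. Given the $\beta_i$, there are at most two choices for each $t_i$, so Theorem~\ref{thm:pieces} gives
\begin{equation}\label{eq:skeletons}
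\sum_{\sigma\in\Sigma}r^{|\sigma|}\le\sum_{j=0}^{f}2^{j+1}W^{j+2}<\infty.
\end{equation}

The closure of $\omega_i$ is an unknot. By (F1), the link is therefore the connected sum of the closures of the two blocks on either side of $\omega_i$. The sum is taken along the components containing the closing segments, with the relative orientation specified by $(s_i,t_i)$. So replacing $\omega_i$ by any unknot block of the same type preserves the link type. It also preserves the skeleton.

Let $\hat p_n$ count the $n$-edge embeddings of $L$ with no 2-section. We have shown that
\begin{equation}\label{eq:exact}
\rho^np_n(L)=\rho^n\hat p_n+\sum_{\sigma\in\Sigma}\rho^{|\sigma|}g_\sigma(n),
\qquad
g_\sigma(n)=\sum_{n_0+\dots+n_j=n-|\sigma|}\ \prod_{i=0}^{j}\rho^{n_i}u_{s_it_i}(n_i).
\end{equation}
An embedding with no 2-section is a single piece. By Theorem~\ref{thm:renewal}, all the numbers $\rho^nu_{st}(n)$ are bounded by one constant $C\ge1$. Hence
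\begin{equation}\label{eq:dominate}
\rho^n\hat p_n\le W(\rho/r)^n,\qquad g_\sigma(n)\le C^{f+1}(n+1)^f.
\end{equation}

Fix $\sigma\in\Sigma$ and let $n\to\infty$ through even values. The non-zero terms of $g_\sigma(n)$ have $n_i\equiv\delta_{s_it_i}\pmod2$ for all $i$. The number $|\sigma|+\sum_i\delta_{s_it_i}$ is even, because embeddings have even length. So the number of tuples $(n_0,\dots,n_j)$ with the required sum and parities is asymptotic to $(n/2)^j/j!$. For any fixed $K$, the proportion of these tuples with some $n_i\le K$ tends to zero. Theorem~\ref{thm:renewal} then gives
\[
g_\sigma(n)\sim\frac{n^j}{2^j\,j!}\prod_{i=0}^jc_{s_it_i}.
\]
Divide~\eqref{eq:exact} by $n^f$. By~\eqref{eq:skeletons} and~\eqref{eq:dominate}, dominated convergence applies, and
\[
\frac{p_n(L)}{n^f\mu^n}\longrightarrow
A_L:=\frac1{2^ff!}\sum_{\substack{\sigma\in\Sigma\\ j(\sigma)=f}}\rho^{|\sigma|}\prod_{i=0}^fc_{s_it_i}<\infty.
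\]
Lemma~\ref{lem:separate} says that this sum has at least one term, so $A_L>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We choose $d_L$ and $e_L$ even, so that for odd $n$ every count in~\eqref{eq:binom} and~\eqref{eq:power} is zero. Let $n$ be even, and put $f=f_L$ and $B=A_L/A_{0_1}$. Theorem~\ref{thm:main} gives~\eqref{eq:power} with $C_1=B/2$ and $C_2=2B$.

After division by $p_n(L)$, the left and right sides of~\eqref{eq:binom} tend respectively to
\[
\frac{\epsilon^f\mu^{-e_L}}{2\,f!\,B}\qquad\text{and}\qquad\frac{b_L\,\mu^{d_L}}{f!\,B}.
\]
Recall that $\mu>1$. For any $\epsilon\in(0,1)$, a large enough even $e_L$ makes the first limit less than $1$. Taking $d_L=2$ and $b_L=f!\,B$ makes the second greater than $1$.
\end{proof}

\section{The size of the linked region}\label{sec:size}

As in~\cite{BEISS,Main}, measure the linked part of an embedding $\pi$ by the total length $k(\pi)$ of the pieces whose closures are not unknots. The link is \emph{strongly localized} if the mean of $k(\pi)$ stays bounded as $n\to\infty$. This property, anticipated in~\cite[Section~6]{Main}, follows from the same estimates.

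\begin{cor}
Let $L$ be a non-split link which embeds in $\tube$, and let $\pi$ be uniformly distributed among its $n$-edge embeddings. There is a constant $D_L$ such that $\Pr(k(\pi)\ge\ell)\le D_L(\rho/r)^\ell$ for all $\ell\ge0$ and all sufficiently large even $n$. In particular, $L$ is strongly localized.
\end{cor}

\begin{proof}
If $k(\pi)\ge\ell$, then either $\pi$ is a single piece and $n\ge\ell$, or its skeleton has $|\sigma|\ge\ell$. By~\eqref{eq:dominate}, these embeddings contribute at most
\[
(\rho/r)^\ell\Bigl(W+C^{f_L+1}(n+1)^{f_L}\sum_{\sigma\in\Sigma}r^{|\sigma|}\Bigr)
\]
to~\eqref{eq:exact}. Now divide by $\rho^np_n(L)\sim A_Ln^{f_L}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

In $\tube$, the Knot Entropy Conjecture comes down to the fact that pieces are exponentially rarer than unknots. Once this is known, the growth constant, the exponent and the localization of the link all follow from the identity~\eqref{eq:exact}.

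The narrowness of the tube is essential at two points. It gives the gap~\eqref{eq:two}, because four strands leave very little freedom in a cross-section with six vertices. It also forces the pieces of a shortest embedding to be prime or trivial in Lemma~\ref{lem:separate}. An extension to wider tubes would need replacements for both, and we make no claim about those tubes or about $\mathbb Z^3$.

\end{document}
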